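# A short elementary proof that the unitary group has the Bergman property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ricard and Rosendal proved that the unitary group of separable infinite-dimensional Hilbert space is Cayley bounded and has uncountable cofinality. We give a one-page proof that uses nothing about Hilbert space beyond orthonormal bases and direct sums. It needs no spectral theorem, polar decomposition or Baire category argument, and it quotes no factorization theorem for unitaries. A small refinement lowers the uniform exponent from 96 to 9.

## 1. Introduction

Let $H$ be a separable infinite-dimensional Hilbert space and let $U$ be its unitary group, regarded as an abstract group. For $W\subseteq U$, write $W^k$ for the set of products of $k$ elements of $W$.

**Theorem.** *If $W_0\subseteq W_1\subseteq\cdots$ are arbitrary subsets with union $U$, then $U=W_m^{20}$ for some $m$.*

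This gives the main theorem of Ricard and Rosendal [RR, Theorem 1] in each of its forms.

* **Uncountable cofinality.** If the $W_n$ are subgroups, then $U=W_m^{20}=W_m$.
* **Cayley boundedness.** If $E$ is a symmetric generating set containing $1$, take $W_n=E^n$. Then $U=E^{20m}$.
* **Bounded orbits.** If $U$ acts by isometries on a metric space containing a point $x$, take $W_n=\{u: d(x,ux)\le n\}$. Then the orbit of $x$ stays within distance $20m$ of $x$.

### Previous proofs

The proof in [RR] adapts Bergman's argument for infinite symmetric groups [B]. The simplest previous treatment that I know is Dowerk's [D, Theorem 1.2]. It is written for all properly infinite von Neumann algebras and gives the exponent 96, improving the exponent 200 that Dowerk attributes to the published version of [RR].

Both arguments have two stages. The first shows that a power of some $W_m$ contains all unitaries supported on a suitable subspace $X$. It takes three steps:

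1. A diagonal argument finds $n$ and $X$ such that every unitary of $X$ is the restriction of an element of $W_n$.
2. An outside theorem factors an arbitrary unitary of $X$. In [RR] this is the theorem that every unitary is a commutator [BP]. In [D] it is the theorem that every unitary is a product of four symmetries [HK, Fil]. These results rest on the spectral theorem.
3. A commutator or conjugation argument cancels the uncontrolled action on $X^\perp$.

The second stage passes from the unitaries supported on $X$ to all of $U$. In the 2006 version of [RR], this takes several pages of operator matrices, polar decompositions and functional calculus, together with a Baire category argument. In [D] it is a five-factor decomposition argued in the projection lattice. One step of that argument needs repair, as explained in §3.2.

### What is new

We keep the two stages, but each becomes one short, self-contained argument.

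* **Lemma 1 replaces all three steps of the first stage.** We diagonalize directly against the equations $g=fsf^{-1}s^{-1}$, where the shifts $s$ are fixed in advance. No outside theorem is needed, and there is no uncontrolled part to cancel.
* **Lemma 2 is the whole second stage.** It writes $U$ as a product of four pointwise stabilizers. The proof consists of choosing one orthonormal sequence and extending three isometries.

The commutator identity in Lemma 1 is classical. It goes back to Fisher [Fis] and, in a related form, to Galvin [G]; see [LM, Construction 2.3]. Schneider [S] has recently applied Galvin's method to unit groups of purely infinite regular self-injective rings. Lemma 2 is a Hilbert space counterpart of a permutation lemma of Dixon, Neumann and Thomas [DNT], also used in [G, B]. To my knowledge, the four-factor decomposition and its proof, the resulting proof of the Theorem without spectral theory, and the exponent 9 are new.

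Section 2 contains the entire proof. Section 3 contains complements that the proof does not use.

## 2. The proof

Subspaces are closed and direct sums are orthogonal. For a subspace $X$, let $U(X)\le U$ be the group of unitaries that fix $X^\perp$ pointwise. We use one elementary fact.

> **(E)** If $Y$ and $Y'$ are subspaces of infinite codimension in $X$, then every linear isometry of $Y$ onto $Y'$ extends to an element of $U(X)$.

To see this, send an orthonormal basis of $X\ominus Y$ to one of $X\ominus Y'$.

**Lemma 1.** *Suppose $U=\bigcup_{n\ge0}W_n$. Then there are an index $n$, a unitary $s$, and a subspace $X$ of infinite dimension and codimension such that every $g\in U(X)$ equals $fsf^{-1}s^{-1}$ for some $f\in W_n$.*

*Proof.* Write
$$H=\bigoplus_{n\ge 0}\ \bigoplus_{k\in\mathbb Z}X_{n,k},$$
where each $X_{n,k}$ is a copy of $\ell_2$. Let $s_n$ be the unitary that shifts the $n$th row, carrying each $X_{n,k}$ identically onto $X_{n,k+1}$, and fixes the other rows pointwise.

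If the lemma fails, then for each $n$ there is $g_n\in U(X_{n,0})$ that is not of the form $fs_nf^{-1}s_n^{-1}$ with $f\in W_n$. Let $f$ be the block diagonal unitary that acts on $X_{n,k}$ as a copy of $g_n$ if $k\ge0$, and as the identity if $k<0$. On the $n$th row,
$$
\begin{aligned}
f&=\operatorname{diag}(\dots,1,1,\,g_n,\,g_n,g_n,\dots),\\
s_nfs_n^{-1}&=\operatorname{diag}(\dots,1,1,\ 1,\ \,g_n,g_n,\dots),
\end{aligned}
$$
and these differ only at $k=0$. On the other rows the two operators agree. Hence $fs_nf^{-1}s_n^{-1}=g_n$ for every $n$. So $f$ lies in no $W_n$, a contradiction. ∎

**Lemma 2.** *Let $H=A\oplus B\oplus C$, with all three summands infinite-dimensional. Let $P=U(B\oplus C)$ and $Q=U(A\oplus C)$ be the pointwise stabilizers of $A$ and $B$. Then $U=PQPQ$.*

*Proof.* Let $u\in U$. An infinite-dimensional subspace contains a unit vector orthogonal to any finitely many given vectors of $H$. So we can choose, one term at a time, an orthonormal sequence
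$$x_1,y_1,z_1,\ x_2,y_2,z_2,\ \dots\qquad\text{with } x_i\in uC \text{ and } y_i\in C.$$
Let $A'$, $B'$, $Z$ be the closed spans of the $u^{-1}x_i$, the $y_i$ and the $z_i$, respectively. Then $A',B'\subseteq C$, and the spaces $uA'$, $B'$, $Z$ are mutually orthogonal.

The complements of $A$ and $A'$ in $A\oplus C$ contain $C$ and $A$, respectively. So (E) gives $q\in Q$ with $qA=A'$. Likewise there is $p\in P$ with $pB=B'$.

Put $v=p^{-1}uq$. Applying $p^{-1}$ to $uA'$, $B'$, $Z$ shows that
$$vA,\qquad B,\qquad p^{-1}Z$$
are mutually orthogonal. Thus $vA$, like $A$, is a subspace of infinite codimension in $B^\perp$. By (E), some $r\in Q$ agrees with $v$ on $A$. Then $r^{-1}v\in P$, and
$$u=p\cdot r\cdot(r^{-1}v)\cdot q^{-1}\in PQPQ.\qquad ∎$$

*Proof of the Theorem.* Replacing $W_n$ by $W_n\cap W_n^{-1}$, we may assume that each $W_n$ is symmetric. Take $n$, $s$, $X$ from Lemma 1. Put $A=X^\perp$, split $X=B\oplus C$ into infinite-dimensional subspaces, and let $t$ be a unitary involution exchanging $A$ and $B$. In the notation of Lemma 2, $P=U(X)$ and $Q=tPt$.

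Choose $m\ge n$ with $s,t\in W_m$. Lemma 1 gives $P\subseteq W_m^4$, and then Lemma 2 gives
$$U=PQPQ=(Pt)^4\subseteq W_m^{20}.\qquad ∎$$

## 3. Complements

### 3.1. The exponent 9

**Proposition.** *Under the hypotheses of the Theorem, $U=W_m^9$ for some $m$.*

*Proof.* Again assume that the $W_n$ are symmetric. The operator $f$ constructed in Lemma 1 also agrees with $g_n$ on $X_{n,0}$. The same diagonal argument therefore yields $n$, $s$, $X$ such that for every $g\in U(X)$ there is $f\in W_n$ satisfying both
$$g=fsf^{-1}s^{-1}\qquad\text{and}\qquad f|_X=g|_X.$$
Define $A,B,C,P,Q,t$ as in the proof of the Theorem, and put $W=W_n$. Every element of $P$ agrees on $A^\perp\supseteq B$ with an element of $W$. Conjugating by $t$, every element of $Q$ agrees on $B^\perp\supseteq A$ with an element of $tWt$.

In the proof of Lemma 2, the conclusion $r^{-1}v\in P$ used only three properties of the unitaries $p,q,r$:
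$$pB=B',\qquad qA=A',\qquad r|_A=v|_A.$$
We may therefore run that proof choosing $p\in W$ and $q\in tWt$, and then $r\in tWt$. It shows that
$$U=W\cdot tWt\cdot WsWs^{-1}\cdot tWt.$$
Multiplying on the right by $t$ gives
$$U=W\,t\,W\,t\,W\,s\,W\,(s^{-1}t)\,W.$$
Now choose $m\ge n$ with $s,\ t,\ s^{-1}t\in W_m$. ∎

### 3.2. Why Lemma 2 has four factors

We have $U\ne PQP$, and by symmetry $U\neq QPQ$. Indeed, suppose $u=pqp'$ with $p,p'\in P$ and $q\in Q$. Then $u$ carries $p'^{-1}B\subseteq A^\perp$ onto $pB\subseteq A^\perp$, so $A^\perp\cap uA^\perp\ne0$. But if we identify $H=A\oplus A^\perp$ with $\ell_2\oplus\ell_2$, the rotation
$$u=\frac1{\sqrt2}\begin{pmatrix}1&-1\\1&1\end{pmatrix}$$
satisfies $A^\perp\cap uA^\perp=0$.

This example also affects the proof of the five-factor decomposition in the arXiv version of [D, Lemma 4.4]. In our notation, that proof begins by choosing an element of $P$ that carries
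$$A^\perp\ominus(A^\perp\cap uA^\perp)$$
into $B$. For the rotation above, this space is all of $A^\perp$, and no such element exists. The statement of that lemma is nevertheless correct for $U$, since Lemma 2 implies it. Our proof avoids intersections by using the fact that two infinite-dimensional subspaces always contain infinite-dimensional subspaces orthogonal to each other.

### 3.3. Real and nonseparable spaces

The proofs never use complex scalars, so they apply verbatim to the orthogonal group of a real Hilbert space.

They also apply in any infinite Hilbert dimension $\kappa$. Read "infinite (co)dimension" as "(co)dimension $\kappa$", replace $\ell_2$ by $\ell_2(\kappa)$, and choose the vectors in Lemma 2 by a recursion of length $\kappa$. At each stage fewer than $\kappa$ vectors have been chosen. Their projections onto a given $\kappa$-dimensional subspace cannot have dense span in it, so the next vector exists.

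Thus the Theorem holds, with exponent 9, for every infinite-dimensional real or complex Hilbert space.

## References

These are cited for credit and comparison only. No result from them is used in the proofs.

[B] G. M. Bergman, *Generating infinite symmetric groups*, Bull. London Math. Soc. 38 (2006), 429–440.

[BP] A. Brown and C. Pearcy, *Multiplicative commutators of operators*, Canad. J. Math. 18 (1966), 737–749.

[D] P. A. Dowerk, *Strong uncountable cofinality for unitary groups of von Neumann algebras*, arXiv:1804.09515.

[DNT] J. D. Dixon, P. M. Neumann and S. Thomas, *Subgroups of small index in infinite symmetric groups*, Bull. London Math. Soc. 18 (1986), 580–586.

[Fil] P. A. Fillmore, *On products of symmetries*, Canad. J. Math. 18 (1966), 897–900.

[Fis] G. M. Fisher, *On the group of all homeomorphisms of a manifold*, Trans. Amer. Math. Soc. 97 (1960), 193–212.

[G] F. Galvin, *Generating countable sets of permutations*, J. London Math. Soc. (2) 51 (1995), 230–242.

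[HK] P. R. Halmos and S. Kakutani, *Products of symmetries*, Bull. Amer. Math. Soc. 64 (1958), 77–78.

[LM] F. Le Roux and K. Mann, *Strong distortion in transformation groups*, arXiv:1610.06720.

[RR] É. Ricard and C. Rosendal, *On the algebraic structure of the unitary group*, Collect. Math. 58 (2007), 181–192; arXiv:math/0604250.

[S] F. M. Schneider, *On unit groups of purely infinite rings*, arXiv:2610.29712.
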